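\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\Pac}{\mathcal{P}^{ac}_c}
\newcommand{\G}{\mathcal{G}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dx}{{\Delta x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hp}{\textbf{(H)}}
\newcommand{\boxedtext}[2]{\par\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\begin{center}#1\end{center}#2\smallskip}}\par\medskip}

\title{Transport equation with nonlocal velocity:\\
a short proof of the convergence\\ of Lagrangian and Eulerian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

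\begin{document}
\maketitle

\begin{abstract}
\noindent Piccoli and Rossi proved that a Lagrangian and an Eulerian scheme converge, in
Wasserstein distance, to the unique solution of a transport equation whose velocity depends on
the transported measure. We give a short and self-contained proof of this result.

\noindent Each scheme is the law of one random particle, and this particle solves a Lipschitz
differential equation up to a small defect. A single Gronwall estimate then gives the error of
both schemes, with constants independent of the exponent of the distance.

\noindent One further computation shows that the Eulerian scheme converges with no relation
between the space step and the time step.
\end{abstract}

\bigskip

Many models of crowds represent the pedestrians by a probability measure $\mu_t$ on $\R^n$, and
let the velocity of each of them depend on where the others are, see e.g.\ \cite{CPT,PT}. This
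leads to the Cauchy problem
\begin{equation}\label{e-cauchy}
\begin{cases}
\partial_t\mu_t+\nabla\cdot(v[\mu_t]\,\mu_t)=0,\qquad t\in[0,T],\\
\mu_{|t=0}=\mu_0.
\end{cases}
\end{equation}
Piccoli and Rossi \cite{PR} analysed two fully discrete approximations of \eqref{e-cauchy}. Both
cut the initial measure into cubes of side $\dx$ and translate each cube, for a time $\dt$, with
the velocity of its center. The Lagrangian scheme keeps the translated cubes. The Eulerian scheme,
introduced in \cite{PT}, averages them on the initial grid after every step. Our purpose is to
prove the main result of \cite{PR} by a much shorter argument.

Fix $p\in[1,\infty)$. We write $\Pp$ for the probability measures on $\R^n$ with finite $p$-th
moment, endowed with the Wasserstein distance $W_p$, and $\Pac$ for those that are absolutely
continuous and compactly supported. The hypothesis is that of \cite{PR}, except that $v[\mu]$ need
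not be of class $C^1$.

\boxedtext{\Hp}{There are constants $L,K,M>0$ such that the vector fields
$v[\mu]:\R^n\to\R^n$ satisfy
\[
|v[\mu](x)|\le M,\qquad |v[\mu](x)-v[\nu](y)|\le L|x-y|+K\,W_p(\mu,\nu)
\]
for all $\mu,\nu\in\Pp$ and $x,y\in\R^n$. We set $\Lambda:=L+K$.}

The result of \cite{PR} has three parts. First, for $\mu_0\in\Pac$ the problem \eqref{e-cauchy}
has a unique solution, which stays in $\Pac$ and depends continuously on $\mu_0$. Second, the
Lagrangian approximation $\mu^L$ satisfies
\[
W_p(\mu_t,\mu^L_t)\le a\,\dx+b\,\dt
\]
with explicit constants $a,b$. Third, the Eulerian approximation $\mu^E$ converges as $\dt\to0$,
provided that $\dx/\dt\to0$ if $p=1$, and that $\dx\,2^{(1-1/p)T/\dt}\to0$ if $p>1$.
Theorems~\ref{t-exist} and~\ref{t-schemes} below contain all three parts. They hold for every
$\mu_0\in\Pp$, and the condition $\dx/\dt\to0$ is enough for every $p$. Our constants are compared
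with those of \cite{PR} in Remark~\ref{r-constants}.

The original proof goes through three intermediate schemes, uses optimal maps, and recombines
Wasserstein estimates made cube by cube. We follow one random particle instead. The solution of
\eqref{e-cauchy} is the law of a particle that solves a Lipschitz differential equation. Either
scheme is exactly the law of a particle of the form
\[
\text{center of a cube}\ +\ \text{uniformly distributed offset}.
\]
This second particle solves the same equation up to a defect of order $\dx+\dt$, and it jumps by at
most the diameter of a cube at each averaging. Gronwall's lemma does the rest. We use nothing about
$W_p$ beyond its definition. The other tools are the contraction principle, flows of Lipschitz
vector fields and Rademacher's theorem.

Several ingredients are known. Comparing solutions along coupled characteristics goes back to
Dobrushin \cite{Dob}, see also \cite{Szn}. Writing \eqref{e-cauchy} as a differential equation for
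random variables is in the spirit of the lift of P.-L.~Lions, see \cite{CLOS}. It gives a short
proof of well-posedness for $p=2$ in \cite[Prop.~2.4]{BHPT}, where uniqueness rests on the
superposition principle, and a lift with the supremum norm appears in \cite{GPS}. We thus claim no
novelty for Theorem~\ref{t-exist}. Reading a grid scheme as a random walk, whose error is a
martingale, is an idea that we take from Delarue and Lagouti\`ere \cite{DL}. It gives order $1/2$
in Wasserstein distance for upwind and forward semi-Lagrangian schemes, both for linear equations
\cite{DLV1} and for the aggregation equation \cite{DLV2}. Related convergence results are in
\cite{CS,TF}. What we add is the representation of the two schemes of \cite{PR} by one
construction, which reduces both convergence theorems to the same estimate and needs no martingale.
The martingale enters only in Proposition~\ref{p-free}, which goes beyond \cite{PR}.

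Section~\ref{s-linear} fixes the definitions and treats the linear equation.
Section~\ref{s-particle} contains the Gronwall estimate and the well-posedness of
\eqref{e-cauchy}. The schemes are defined, and their convergence is proved, in
Section~\ref{s-schemes}.

\section{Wasserstein distance and linear transport equation}\label{s-linear}

This section collects the classical facts that we need. For a random vector $X:\Omega\to\R^n$ on a
probability space, we write $\law X$ for its distribution, $\|X\|_p:=(\E|X|^p)^{1/p}$ and
$\|X\|_\infty:=\sup_{\omega\in\Omega}|X(\omega)|$. The distance $W_p(\mu,\nu)$ is the infimum of
$\|X-Y\|_p$ over all pairs $(X,Y)$ with $\law X=\mu$ and $\law Y=\nu$. In particular,
\begin{equation}\label{e-coupling}
W_p(\law X,\law Y)\le\|X-Y\|_p\le\|X-Y\|_\infty .
\end{equation}
For curves of measures we set $d(\mu,\nu):=\sup_{t\in[0,T]}W_p(\mu_t,\nu_t)$.

A solution of $\partial_t\nu_t+\nabla\cdot(w_t\nu_t)=0$ is a curve $\nu\in C([0,T],\Pp)$ such that
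\begin{equation}\label{e-weak}
\int_0^T\!\!\int_{\R^n}(\partial_tf+w_t\cdot\nabla f)\,d\nu_t\,dt=0
\qquad\text{for all } f\in C^\infty_c((0,T)\times\R^n).
\end{equation}
Solutions of \eqref{e-cauchy} are defined in the same way, with $w_t=v[\nu_t]$.

Let $w$ be continuous in $(t,x)$, bounded, and uniformly Lipschitz in $x$. Denote by
$\Phi_{s,t}(x)$ the position at time $t$ of the solution of $\dot y=w_t(y)$ with $y(s)=x$. The map
$(s,x)\mapsto\Phi_{s,t}(x)$ is Lipschitz, $\Phi_{s,t}(x)-x$ is bounded, and
$\Phi_{s,t}^{-1}=\Phi_{t,s}$. The next result is standard, see \cite[Sec.~8.1]{AGS} or
\cite[Thm~5.34]{Vil}. We include its proof for completeness.

\begin{proposition}\label{p-linear}
Let $w$ be as above and let $\nu\in C([0,T],\Pp)$ satisfy \eqref{e-weak}. Then $\nu_t$ is the
push-forward $\Phi_{0,t}\#\nu_0$. In particular, $\nu_0\in\Pac$ implies $\nu_t\in\Pac$.
\end{proposition}

\begin{proof}
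Fix $t$ and $\varphi\in C_c^\infty(\R^n)$. The function $\psi(s,x):=\varphi(\Phi_{s,t}(x))$ is
Lipschitz, compactly supported in $[0,T]\times\R^n$, and constant along trajectories. By
Rademacher's theorem, $\partial_s\psi+w\cdot\nabla\psi=0$ almost everywhere. Let
$\psi_\eps:=\psi*\rho_\eps$ be a mollification in the variable $z=(s,x)$. For $\eps<s<T-\eps$ we
have
\[
(\partial_s\psi_\eps+w\cdot\nabla\psi_\eps)(z)
=\int\big(w(z)-w(z')\big)\cdot\nabla\psi(z')\,\rho_\eps(z-z')\,dz'.
\]
This tends to $0$ uniformly, because $w$ is uniformly continuous on compact sets. Take
$f=\chi(s)\psi_\eps$ in \eqref{e-weak}, with $\chi\in C_c^\infty(0,T)$, and let $\eps\to0$. We find
that the continuous function $s\mapsto\int\psi(s,\cdot)\,d\nu_s$ has zero distributional
derivative. Its values at $0$ and $t$ are therefore equal, that is
$\int\varphi\circ\Phi_{0,t}\,d\nu_0=\int\varphi\,d\nu_t$. The last claim holds because $\Phi_{0,t}$
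is continuous and its Lipschitz inverse maps null sets to null sets.
\end{proof}

\section{Differential equation for a random particle}\label{s-particle}

Here we rewrite \eqref{e-cauchy} as an ordinary differential equation and estimate the error of its
approximate solutions. Well-posedness of \eqref{e-cauchy} is then a consequence.

\subsection{Exact and approximate trajectories}

Let $B$ be the Banach space of bounded random vectors on $\Omega$, with the norm
$\|\cdot\|_\infty$. For a random vector $X$ with $\|X\|_p<\infty$, define
\[
F(X):=v[\law X](X)\in B.
\]
By \Hp\ and \eqref{e-coupling}, we have $|F(X)-F(Y)|\le L|X-Y|+K\|X-Y\|_p$ at every point of
$\Omega$. Hence
\begin{equation}\label{e-lip}
\|F(X)\|_\infty\le M,\qquad \|F(X)-F(Y)\|_q\le\Lambda\|X-Y\|_q\quad\text{for }q=p\text{ and }q=\infty.
\end{equation}
Time integrals below are Riemann integrals in $B$, so they can also be computed separately for each
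$\omega\in\Omega$.

\begin{proposition}\label{p-ode}
Let $v$ satisfy \Hp, and let $\xi$ be a random vector with law $\mu_0\in\Pp$.
\begin{enumerate}
\item[(i)] There is a unique curve $X$ such that $X-\xi\in C([0,T],B)$ and
\begin{equation}\label{e-ode}
X_t=\xi+\int_0^tF(X_s)\,ds.
\end{equation}
\item[(ii)] Let $Y_t=\xi+J_t+\int_0^tV_s\,ds$, where $J$ is a piecewise constant curve of random
vectors and $V$ is a piecewise continuous curve in $B$. If $\|J_t\|_p\le r$ and
$\|V_t-F(Y_t)\|_p\le\Lambda\eta$ for all $t$, then
\begin{equation}\label{e-gronwall}
\|Y_t-X_t\|_p\le r\,e^{\Lambda t}+\eta\,(e^{\Lambda t}-1).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{e-lip}, the map $Z\mapsto\int_0^{\,\cdot}F(\xi+Z_s)\,ds$ is a contraction of ratio
$1/2$ on $C([0,T],B)$, for the complete norm $\sup_te^{-2\Lambda t}\|Z_t\|_\infty$.

(ii) Set $g(t):=\|Y_t-X_t\|_p+\eta$. By \eqref{e-lip}, $\|V_s-F(X_s)\|_p\le\Lambda g(s)$. Thus
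$g(t)\le r+\eta+\Lambda\int_0^tg(s)\,ds$, and Gronwall's lemma gives
$g(t)\le(r+\eta)e^{\Lambda t}$.
\end{proof}

\subsection{Existence and uniqueness of the solution}

\begin{theorem}\label{t-exist}
Let $v$ satisfy \Hp\ and $\mu_0\in\Pp$. Then \eqref{e-cauchy} has a unique solution in
$C([0,T],\Pp)$. For any choice of $\xi$ with law $\mu_0$, it is given by $\mu_t=\law X_t$, with $X$
as in \eqref{e-ode}. If $\mu_0\in\Pac$, then $\mu_t\in\Pac$ for all $t$. Any two solutions satisfy
\[
W_p(\mu_t,\nu_t)\le e^{\Lambda t}\,W_p(\mu_0,\nu_0).
\]
\end{theorem}

\begin{proof}
The curve $\mu_t:=\law X_t$ is $M$-Lipschitz by \eqref{e-coupling}, and
$\dot X_t=v[\mu_t](X_t)$ at every point of $\Omega$. For a test function $f$, the expectation of the
identity $\int_0^T\frac{d}{dt}f(t,X_t)\,dt=0$ is \eqref{e-weak}. So $\mu$ is a solution.

Let $\nu$ be any solution starting from $\mu_0$. By \Hp, Proposition~\ref{p-linear} applies to
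$w_t:=v[\nu_t]$. It gives the claim on $\Pac$, and shows that $Y_t:=\Phi_{0,t}(\xi)$ has law
$\nu_t$. Hence $\dot Y_t=F(Y_t)$ at every point of $\Omega$, and $Y-\xi$ is a Lipschitz curve in
$B$. Proposition~\ref{p-ode}(i) yields $Y=X$, thus $\nu=\mu$.

Finally, take any pair $(\xi,\xi')$ with laws $\mu_0$ and $\nu_0$. Apply \eqref{e-gronwall} to the
solution of \eqref{e-ode} starting from $\xi'$, with $J_t=\xi'-\xi$ and $\eta=0$. This gives
$W_p(\mu_t,\nu_t)\le e^{\Lambda t}\|\xi'-\xi\|_p$, and we take the infimum over the pairs.
\end{proof}

\section{Lagrangian and Eulerian schemes}\label{s-schemes}

We now turn to the two fully discrete schemes. We recall their definition, prove their convergence
together, and then sharpen the estimate for the Eulerian one.

\subsection{Definition of the schemes}

Let $\dt=T/N$ with $N$ a positive integer, and $t_j:=j\dt$. Let $Q:=[-\dx/2,\dx/2)^n$, whose diameter
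is $\delta:=\sqrt n\,\dx$. For $z\in\R^n$, denote by $\lambda_z$ the uniform probability measure on
the cube $z+Q$. The grid consists of the cubes with centers $z\in\dx\,\Z^n$, and $c(x)$ is the center
of the grid cube that contains $x$. The average of a measure on the grid is
\[
\G[\nu]:=\sum_{z\in\dx\,\Z^n}\nu(z+Q)\,\lambda_z .
\]

\boxedtext{\textsc{Lagrangian scheme} (Scheme 4 of \cite{PR})}{%
\textbf{INITIALIZATION:} Write $\mu^L_0:=\G[\mu_0]=\sum_km_k\lambda_{z_k(0)}$, where the $z_k(0)$
are the centers of the grid cubes.

\smallskip
\textbf{STEP $j+1$:} For $t\in[t_j,t_{j+1}]$, set
\[
z_k(t):=z_k(t_j)+(t-t_j)\,v[\mu^L_{t_j}](z_k(t_j)),\qquad \mu^L_t:=\sum_km_k\lambda_{z_k(t)}.
\]
\textbf{STOP:} after $N$ steps.}

\boxedtext{\textsc{Eulerian scheme} (Scheme 5 of \cite{PR})}{%
\textbf{INITIALIZATION:} Set $\mu^E_0:=\G[\mu_0]$.

\smallskip
\textbf{STEP $j+1$:} For $t\in[t_j,t_{j+1}]$, set
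\[
\tilde\mu_t:=\sum_{z\in\dx\,\Z^n}\mu^E_{t_j}(z+Q)\,\lambda_{z+(t-t_j)v[\mu^E_{t_j}](z)}.
\]
Let $\mu^E_t:=\tilde\mu_t$ for $t<t_{j+1}$, and $\mu^E_{t_{j+1}}:=\G[\tilde\mu_{t_{j+1}}]$.

\smallskip
\textbf{STOP:} after $N$ steps.}

In \cite{PR}, $N$ is a power of $2$ and $\mu^E$ is considered at the times $t_j$ only.

\subsection{Convergence of the schemes}

\begin{theorem}\label{t-schemes}
Let $v$ satisfy \Hp, let $\mu_0\in\Pp$, and let $\mu$ be the solution of \eqref{e-cauchy}. Set
$a:=\frac32\sqrt n\,e^{\Lambda T}$ and $b:=M(e^{\Lambda T}-1)$. For all $\dx$ and $\dt=T/N$,
\begin{align}
d(\mu,\mu^L)&\le a\,\dx+b\,\dt,\label{e-L}\\
d(\mu,\mu^E)&\le a\,\dx+b\,\dt+\sqrt n\,Te^{\Lambda T}\,\frac{\dx}{\dt},\label{e-E}\\
\max_{0\le j\le N}W_p(\mu^L_{t_j},\mu^E_{t_j})
&\le\sqrt n\,(1+L\dt)\,\frac{e^{\Lambda T}-1}{\Lambda}\,\frac{\dx}{\dt}.\label{e-LE}
\end{align}
Thus $\mu^L$ converges to $\mu$ as $\dx,\dt\to0$, and $\mu^E$ converges to $\mu$ as
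$\dt,\dx/\dt\to0$. The convergence is in $W_p$, hence also weak, and it is uniform in time.
\end{theorem}

For $p>1$, the ratio $\dx/\dt$ is at most a constant times $\dx\,2^{(1-1/p)T/\dt}$. So the theorem
covers the condition of \cite{PR} for these exponents too.

\begin{proof}
\emph{The particle.} Let $\xi$ have law $\mu_0$, and let $U_0$ be uniform in $Q$ and independent of
$\xi$. Set $C_0:=c(\xi)$. Given the center $C_j$ and the offset $U_j$, define
\[
Y_{t_j}:=C_j+U_j,\qquad V_j:=v[\law Y_{t_j}](C_j),\qquad
Y_t:=Y_{t_j}+(t-t_j)V_j\quad\text{for }t\in[t_j,t_{j+1}).
\]
The two schemes differ only in the choice of the next center and offset.
\begin{itemize}
\item Lagrangian: $C_{j+1}:=C_j+\dt\,V_j$ and $U_{j+1}:=U_0$.
\item Eulerian: $C_{j+1}:=c(Y_{t_j}+\dt\,V_j)$, and $U_{j+1}$ is uniform in $Q$ and independent of
$\xi,U_0,\dots,U_j$.
\end{itemize}
In both cases $C_j$ takes countably many values and is independent of $U_j$. Therefore
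\[
\law Y_t=\sum_z\Prob(C_j=z)\,\lambda_{z+(t-t_j)v[\law Y_{t_j}](z)}\qquad\text{for }t\in[t_j,t_{j+1}).
\]
By induction on $j$, this is $\mu^L_t$ in the first case and $\mu^E_t$ in the second. Indeed, in the
first case $C_j=z_k(t_j)$ on the event $c(\xi)=z_k(0)$, which has probability $m_k$. In the second
case $Y_{t_j}+\dt\,V_j$ has law $\tilde\mu_{t_{j+1}}$, so that
$\Prob(C_{j+1}=z)=\tilde\mu_{t_{j+1}}(z+Q)$ for each grid center $z$.

\smallskip
\emph{The error.} The particle has the form required in Proposition~\ref{p-ode}(ii). Its velocity is
$V_j$ on $[t_j,t_{j+1})$, and $J_t$ is the sum of $Y_0-\xi$ and of the jumps of $Y$ up to time $t$.
Since $|Y_{t_j}-C_j|\le\delta/2$, hypothesis \Hp\ gives
\begin{equation}\label{e-defect}
\|V_j-F(Y_{t_j})\|_p\le L\delta/2.
\end{equation}
For $t\in[t_j,t_{j+1})$ we have $|Y_t-Y_{t_j}|\le M\dt$, hence by \eqref{e-lip}
\[
\|V_j-F(Y_t)\|_p\le L\delta/2+\Lambda M\dt\le\Lambda\eta,\qquad \eta:=\delta/2+M\dt .
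\]
By \eqref{e-coupling}, \eqref{e-gronwall} and Theorem~\ref{t-exist}, any bound $\|J_t\|_p\le r$ on
$[0,T]$ now implies
\begin{equation}\label{e-main}
d(\mu,\law Y)\le\Big(r+\frac\delta2\Big)e^{\Lambda T}+b\,\dt .
\end{equation}
The points $\xi$ and $Y_0$ lie in the same grid cube, so $|Y_0-\xi|\le\delta$. The Lagrangian
particle never jumps, and $r=\delta$ gives \eqref{e-L}. The Eulerian particle jumps at most $N$
times, each time inside a grid cube, and $r=(N+1)\delta$ gives \eqref{e-E}.

\smallskip
\emph{The distance between the schemes.} Build the two particles from the same $\xi$ and $U_0$, and
set $e_j:=\|Y^L_{t_j}-Y^E_{t_j}\|_p$, so that $e_0=0$. By \eqref{e-lip} and \eqref{e-defect},
$\|V^L_j-V^E_j\|_p\le\Lambda e_j+L\delta$. Adding the Eulerian jump, we get
$e_{j+1}\le(1+\Lambda\dt)e_j+(1+L\dt)\delta$. Summing the geometric series gives \eqref{e-LE}.
\end{proof}

This completes the proof of the result of \cite{PR}.

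\begin{remark}
The intermediate schemes of \cite{PR} were not needed, but Proposition~\ref{p-ode} covers them too.
In Scheme~1 the particle starts from $\xi$ and has velocity $v[\law Y_{t_j}](Y_t)$ on
$[t_j,t_{j+1})$. This differs from $F(Y_t)$ by at most $KM\dt$, so the error is at most
$KM\dt\,(e^{\Lambda T}-1)/\Lambda$. Schemes~2 and~3 are the exact evolution and Scheme~1, started
from $\G[\mu_0]=\law(c(\xi)+U_0)$. This adds $\delta e^{\Lambda T}$ to the error.
\end{remark}

\subsection{Eulerian scheme with arbitrary steps}

Whether the Eulerian scheme really needs a relation between $\dx$ and $\dt$ is left open in
\cite[Sec.~3.4]{PR}. It does not. We bounded the jumps above one by one, but they cancel on average,
as they do for the upwind scheme in \cite{DL,DLV1}.

\begin{proposition}\label{p-free}
In the setting of Theorem~\ref{t-schemes}, let $h:=\dx+\sqrt{MT\dx}$. Then
\[
d(\mu,\mu^E)\le a\,\dx+b\,\dt+2np\,e^{\Lambda T}h .
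\]
In particular, $\mu^E$ converges to $\mu$ whenever $\dx,\dt\to0$.
\end{proposition}

\begin{proof}
For the Eulerian particle,
\[
J_{t_j}=(C_0+U_j-\xi)+\sum_{i<j}(C_{i+1}-C_i-\dt\,V_i),
\]
and the first term has length at most $\delta$. Fix a coordinate. Let $D_i$ be this coordinate of
$C_{i+1}-C_i-\dt\,V_i$, and $S_j:=\sum_{i<j}D_i$. It is enough to prove that $\|S_j\|_p\le2ph$, since
\eqref{e-main} then applies with $r=\delta+2nph$.

Condition on $\xi,U_0,\dots,U_{i-1}$, which determine $C_i$, $V_i$ and $S_i$. Write the chosen
coordinate of $\dt\,V_i$ as $(k+\theta)\dx$, with $k\in\Z$ and $\theta\in[0,1)$. Since
$C_{i+1}-C_i=c(\dt\,V_i+U_i)$, the variable $D_i$ equals $(1-\theta)\dx$ with probability $\theta$,
and $-\theta\dx$ otherwise. So $|D_i|\le h$, its conditional mean is $0$, and its conditional
variance is
\[
\theta(1-\theta)\dx^2\le|k+\theta|\,\dx^2\le M\dt\,\dx\le h^2/N .
\]
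We conclude with the usual exponential bound. Since $e^y\le1+y+y^2$ for $|y|\le1$, the conditional
mean of $e^{\pm D_i/h}$ is at most $1+1/N$. By induction, $\E\,e^{\pm S_j/h}\le(1+1/N)^j\le e$, thus
$\E\,e^{|S_j|/h}\le2e$. Finally $y^p\le(p/e)^pe^y$ for $y\ge0$, which gives
$\|S_j\|_p\le(p/e)(2e)^{1/p}h\le2ph$.
\end{proof}

\begin{remark}\label{r-constants}
Our constant $a$ and our stability constant $e^{\Lambda t}$ are no larger than those printed in the
arXiv version of \cite{PR}. Two other constants printed there have a better dependence on $L$ than
ours when $K$ is small, but they cannot hold in general. To see it, take $n=1$ and $v[\mu](x)=x$ on
an interval containing all the supports involved. Extend $v$ to a bounded $C^1$ field with $L=1$.
Then \Hp\ holds with every $K>0$.

The coefficient of $\dt$ in the Lagrangian estimate of \cite{PR} is
$KM(e^{4\Lambda T}-1)/\Lambda$, which tends to $0$ with $K$. Let $T=1$ and let $\mu_0$ be uniform on
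$[1,2]$. The barycenter of $\mu_1$ is $\frac32e$, and that of $\mu^L_1$ tends to
$\frac32(1+\dt)^{1/\dt}$ as $\dx\to0$. Their difference is asymptotic to $\frac34e\,\dt$, so the
coefficient is at least $\frac34e$ for every $K$.

For $p=1$, estimate \eqref{e-LE} is stated in \cite{PR} with $K$ in place of $\Lambda$. For
$\dt=1/2$, that bound tends to $\frac32N\dx$ as $K\to0$. Let $\mu_0=\lambda_{\dx}$, so that
$\mu^L_T=\lambda_z$ with $z=(3/2)^N\dx$. For the Eulerian particle, $C_1$ equals $\dx$ or $2\dx$,
and $\E(Y_T\mid C_1)=(3/2)^{N-1}C_1$ because the $D_i$ are centered. Integrating the $1$-Lipschitz
function $|x-z|$ against both measures gives
$W_1(\mu^L_T,\mu^E_T)\ge\frac12(3/2)^{N-1}\dx-\frac14\dx$. This exceeds $\frac32N\dx$ for large $N$.

Neither correction affects the orders of convergence stated in \cite{PR}.
\end{remark}

\end{document}
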